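\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Three directions determine a rough shape:\\
size functions under occlusions and deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size functions of finitely many height functions never determine a smooth contour. We prove that rough contours behave in the opposite way. If a polygon in general position is sheared by a Brownian motion of arbitrarily small amplitude, then almost surely its size functions in three fixed directions determine it among all Jordan domains. The determination is H\"older stable and survives occlusions. For contours, two directions never suffice. It follows that three persistence diagrams determine a Brownian path among all continuous functions, and that three fixed measuring functions, with their opposites, determine every rational polygon among all Jordan domains. The main tool is a rigidity estimate for the convexity of truncated variation. We also show that $n+1$ generic directions suffice to reconstruct the visible surface of a fractional Brownian solid in $\R^n$ that is both occluded and deformed.
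\end{abstract}

\textbf{Keywords:} Size function, persistent homology transform, inverse problem, shape occlusion, truncated variation

\textbf{MSC (2020):} 55N31, 60J65, 68U05

\section{Introduction}

A signature meant for shape recognition should keep a trace of an object when part of it is hidden, and should change little when the object is slightly deformed. It should also be conclusive: a different object should not be able to produce the same signature. Size functions, that is, persistent Betti numbers in degree zero, are stable under deformations \cite{CEH,DFL}. Their behavior under occlusions was studied by Di Fabio and Landi \cite{DL}. From the Mayer--Vietoris sequence they derived conditions under which the cornerpoints of $A\cup B$ come from those of $A$ and $B$. Their experiments recognize occluded silhouettes from the heights in four directions and their opposites. They left open the case in which occlusions and deformations occur together. We take up this problem, along with the converse question behind it: what do the cornerpoints of a few size functions prove about the shape that produced them?

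The persistence diagrams of the heights in \emph{all} directions determine a polyhedron, or a compact definable set, within its class \cite{TMB,GLM,CMT}. The results for finitely many directions in \cite{CMT,Belton} compare simplicial complexes with other complexes, and the number of directions grows with their complexity. Three directions locate the extrema of a piecewise linear function \cite{FCP}, but not the graph between them. The uniqueness theorem for generic $C^1$ curves in \cite{FL11} uses two-parameter invariants, hence a continuum of diagrams. For smooth contours, infinitely many directions are in fact necessary (Remark \ref{sharp}). We know of no earlier result in which a fixed finite set of directions determines a dense family of shapes among all continuous competitors.

We model a rough shape as follows. A polygon is displaced by the shear $(x,y)\mapsto(x,y+W(x))$, where $W$ is a Brownian motion. It may be occluded by other such polygons, or cut by steep straight edges. The resulting contour $\gamma$ is observed through three heights $\p_i(x,y)=y+a_ix$. A competitor is an arbitrary continuous closed curve $\gamma'$. We assume nothing about its regularity, and it may be chosen with full knowledge of $W$.

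Our starting point is that the total length of the bars of a function on the circle, each shortened by $\delta$, is convex in the function. One of the three heights is a convex combination of the other two, so the diagrams reveal the defect in a convexity inequality. For Brownian contours the defect is tiny. We show that any curve with a tiny defect must have most of its small extrema in the same places for all three heights. Every competitor is thus forced to pass through points where three lines, read off from the diagrams, are nearly concurrent.

Our main result (Theorem \ref{main}) states that almost surely, for all small $\eps\ge0$,
\begin{equation}\label{intro}
\begin{array}{c}
\mbox{if the three diagrams of $\gamma'$ are within $\eps$ of those of $\gamma$,}\\
\mbox{then $\gamma'$ passes within $\eps^{1/400}$ of every point of the Brownian part of $\gamma$.}
\end{array}
\end{equation}
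The number three is optimal.

From (\ref{intro}) we deduce exact uniqueness for Jordan domains and for Brownian signals. By moving the shear from the shape to the measuring functions, we also obtain a finite family of size functions that determines every rational polygon, with no roughness required. Three directions also determine a typical Jordan curve in the sense of Baire category. Finally, in every dimension, we give an explicit way of matching slightly shifted cornerpoints that recovers the visible part of a rough solid without knowledge of the occluder (Theorem \ref{recon}).

Section 2 contains the background on size functions. In Section 3 we relate them to truncated variation and prove the rigidity estimate. Section 4 contains the main theorem and its consequences. Section 5 treats occlusions and deformations in $\R^n$, and Section 6 discusses the scope of the results. The more standard probabilistic estimates are in Appendix A, and the fine structure of fractional Brownian solids is studied in Appendix B.

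\section{Background on size functions}

In this section we fix the notation, and describe the size functions of closed curves and of the domains that they bound.

A \emph{size pair} $(X,\p)$ consists of a compact, locally connected Hausdorff space $X$ and a continuous \emph{measuring function} $\p:X\to\R$. Put $X_u=\{\p\le u\}$. For $u<v$, the \emph{size function} $\ell_{(X,\p)}(u,v)$ counts the components of $X_v$ that meet $X_u$. It is encoded by its \emph{diagram}, a multiset of \emph{cornerpoints} $(b,d)$ with $b<d\le\infty$. A cornerpoint is \emph{proper} if $d<\infty$. Two diagrams are \emph{$\eps$-matched} if some partial bijection between them moves each coordinate by at most $\eps$, and leaves unmatched only points with $d-b\le2\eps$.

\begin{thm}[\cite{FL01,DFL,CSGO}]\label{basic}
The value $\ell_{(X,\p)}(u,v)$ is the number of cornerpoints with $b\le u$ and $d>v$. If $|\p-\psi|\le\eps$ on $X$, then the diagrams of $(X,\p)$ and $(X,\psi)$ are $\eps$-matched.
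\end{thm}

Let $\T=\R/\mathbb Z$. A \emph{closed curve} is a continuous map $\T\to\R^2$.

\begin{defi}
For a continuous $h:\T\to\R$, let $D(h)$ be the diagram of $(\T,h)$ with the point $(\min h,\infty)$ replaced by $(\min h,\max h)$. Its elements $\beta=(b,d)$ are called \emph{bars}, and $|\beta|=d-b$ is their length. We write $N_h(u,v)$ for the number of bars with $b\le u$ and $d>v$.
\end{defi}

Thus $N_h(u,v)=\ell_{(\T,h)}(u,v)$ whenever $v<\max h$. An \emph{alternating sequence} is a possibly empty sequence $s_1\le t_1\le\dots\le s_k\le t_k\le s_1+1$. The next lemma is a form of rainflow counting (cf.\ \cite{Ry}).

\begin{lem}\label{alt}
Let $\delta>0$. To each bar $\beta=(b,d)\in D(h)$ longer than $\delta$ one can assign points $s_\beta,t_\beta$, with $h(s_\beta)=b$ and $h(t_\beta)=d$, so that:
\begin{enumerate}
\item[(i)] for every $\delta'\ge\delta$, the points $s_\beta$ and $t_\beta$ with $|\beta|>\delta'$ alternate around $\T$;
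\item[(ii)] $h$ takes values in $[b,d]$ on one of the two arcs joining $s_\beta$ and $t_\beta$;
\item[(iii)] $h\ge b$ on the component of $\{h<d\}$ containing $s_\beta$, and $h\le d$ on the component of $\{h>b\}$ containing $t_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $h$ is piecewise linear and generic. Two adjacent extrema whose values have the least difference form the shortest bar. If there are other bars, making $h$ monotone between the two neighboring extrema deletes exactly this bar. The claims follow by induction.

In general, approximate $h$ uniformly by such functions. If $h$ has $k$ bars longer than $\delta'$, then by Theorem \ref{basic} they are the limits of the $k$ longest bars of the approximants. Along a subsequence the assigned points converge, and (i)--(iii) pass to the limit.
\end{proof}

The induction treats minima and maxima alike. So $D(-h)$ is the image of $D(h)$ under the \emph{reflection} $(b,d)\mapsto(-d,-b)$.

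A \emph{Jordan domain} is the compact region bounded by a Jordan curve. The following consequence of the Mayer--Vietoris sequence is known in the tame case (cf.\ \cite{EK,TRM}).

\begin{lem}\label{domain}
Let $A$ be a Jordan domain with contour $\gamma$, and let $\p$ be a non-zero linear form. Then $D(\p\circ\gamma)$ consists of $(\min_A\p,\max_A\p)$, the proper cornerpoints of $(A,\p)$, and the reflections of the proper cornerpoints of $(A,-\p)$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ is smooth and that $\p\circ\gamma$ is a Morse function with distinct critical values. Let $A'$ be the closure of the complement of $A$ in a large disk. The lower level sets of the disk are convex, so the Mayer--Vietoris sequence gives natural isomorphisms
$$\widetilde H_0((\partial A)_u)\cong\widetilde H_0(A_u)\oplus\widetilde H_0(A'_u).$$
Hence the proper cornerpoints of $\partial A$ are those of $A$ together with those of $A'$.

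Call a local extremum of $\p$ on $\partial A$ \emph{outer} if it is also a local extremum on $A$. The cornerpoints of $A$ are those born at outer minima. The cornerpoints of $A'$ are those that die at outer maxima. Applying the first description to $-\p$ identifies the latter with the reflections of the proper cornerpoints of $(A,-\p)$.

In general, a Riemann map extends to a homeomorphism $F$ of the closed disk onto $A$. Apply the smooth case to the maps $z\mapsto F(rz)$ and to generic forms tending to $\p$. Then let $r\to1$, using Theorem \ref{basic}.
\end{proof}

Accordingly, observing a domain \emph{in a direction} will mean computing the size functions of both $\p$ and $-\p$.

\section{The link between size functions and truncated variation}

In this section we show that a single numerical quantity, computable from three diagrams, controls how the extrema of three functions are aligned. For $\delta>0$ put
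$$T_\delta(h)=\sum_{\beta\in D(h)}(|\beta|-\delta)^+ .$$
Up to boundary terms, this is the upward truncated variation of \L{}ochowski \cite{Lo} and the length of the trimmed tree of Picard \cite{Pi}; see also \cite{Pe}. Its variational description, Corollary \ref{var}, is well known. We need a version in which the values at the minima are perturbed.

\begin{lem}\label{ineq}
Let $F:\R\to\R$ be continuous and non-decreasing, with $|F(u)-u|<\delta$ for all $u$. Then every alternating sequence satisfies
$$\sum_j\big(h(t_j)-\delta-F(h(s_j))\big)\le\sum_{(b,d)\in D(h)}\big(d-\delta-F(b)\big)^+ .$$
\end{lem}

\begin{proof}
We first show that, for $u<v$,
\begin{equation}\label{count}
\#\{j:h(s_j)\le u\}-\#\{j:h(t_j)\le v\}\le N_h(u,v).
\end{equation}
If all $h(t_j)\le v$, the left side is not positive. Otherwise the points $t_j$ with $h(t_j)>v$ cut $\T$ into arcs. Each arc contains one more of the $s_j$ than of the remaining $t_j$. So it contributes at most $1$ to the left side, and it does so only if it meets $\{h\le u\}$. Different arcs contain different components of $\{h\le v\}$, which proves (\ref{count}).

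For $\tau\in\R$ let $u(\tau)$ be the largest $u$ with $F(u)\le\tau$. Then $u(\tau)<\tau+\delta$. Apply (\ref{count}) with $u=u(\tau)$ and $v=\tau+\delta$, and integrate in $\tau$.
\end{proof}

\begin{cor}\label{var}
$T_\delta(h)$ is the maximum of $\sum_j(h(t_j)-h(s_j)-\delta)$ over all alternating sequences. The maximum is attained by the points of Lemma \ref{alt}. In particular, $T_\delta$ is convex.
\end{cor}

\begin{proof}
Take $F(u)=u$ in Lemma \ref{ineq}.
\end{proof}

\subsection{The defect of convexity}

Let $h_0=\theta_1h_1+\theta_2h_2$, where $\theta_1,\theta_2>0$ and $\theta_1+\theta_2=1$. The \emph{defect} of this triple is
$$\Phi(\delta)=\theta_1T_\delta(h_1)+\theta_2T_\delta(h_2)-T_\delta(h_0)\ge0 .$$
It depends only on the three diagrams. The next proposition is the deterministic core of the paper. When the defect is small, at the birth point of a typical bar of $h_0$ the function $h_i$ is close to the birth value of one of its own bars \emph{of about the same length}.

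\begin{prop}\label{rigid}
Let $0<\rho<\delta_1<\delta_2$ and $i\in\{1,2\}$. Assign points to the bars of $h_0$ by Lemma \ref{alt}, with any $\delta\le\delta_1$. Let $S\subseteq\R$ contain the abscissas of all but at most $e$ of the bars of $h_i$ with length in $[\delta_1-\rho,\delta_2+\rho]$. Then
$$\#\big\{\beta\in D(h_0):\ \delta_1<|\beta|\le\delta_2,\ \dist(h_i(s_\beta),S)\ge\rho\big\}
\le\frac{\Phi(\delta_1)+\Phi(\delta_2)}{\theta_i\,\rho}+e .$$
\end{prop}

\begin{proof}
For $\delta'\ge\delta_1$ put
$$E_i(\delta')=T_{\delta'}(h_i)-\sum_{\beta\in D(h_0),\,|\beta|>\delta'}\big(h_i(t_\beta)-h_i(s_\beta)-\delta'\big).$$
By Corollary \ref{var}, $E_1,E_2\ge0$ and $\theta_1E_1+\theta_2E_2=\Phi$. Hence $E_i\le\Phi/\theta_i$.

Let $g=\min\{\rho,\dist(\cdot,S)\}$, and let $G(\delta')$ be the sum of $g(h_i(s_\beta))$ over the bars of $h_0$ longer than $\delta'$. Since $g$ is $1$-Lipschitz, Lemma \ref{ineq} applies to $h_i$ with $F(u)=u\mp g(u)$. It gives
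$$\pm G(\delta')\le E_i(\delta')+\sum_{(b,d)\in D(h_i)}\Big[\big(d-b-\delta'\pm g(b)\big)^+-(d-b-\delta')^+\Big].$$
Take the upper sign at $\delta_1$ and the lower sign at $\delta_2$:
$$G(\delta_1)\le E_i(\delta_1)+\sum_{d-b\ge\delta_1-\rho}g(b),\qquad
-G(\delta_2)\le E_i(\delta_2)-\sum_{d-b>\delta_2+\rho}g(b).$$
Adding, we get $G(\delta_1)-G(\delta_2)\le E_i(\delta_1)+E_i(\delta_2)+e\rho$. Each bar counted in the statement contributes $\rho$ to the left side.
\end{proof}

We shall estimate the defect arc by arc. For $h$ on a compact interval $I$, let $T_\delta(h;I)$ be the supremum of $\sum_j(h(t_j)-h(s_j)-\delta)$ over all finite sequences $s_1\le t_1\le s_2\le\dots\le t_k$ in $I$. This too is convex in $h$, so a triple of functions on $I$ has a non-negative defect.

\begin{lem}\label{cut}
Cutting the circle or an interval at $k$ points changes the total defect by at most $k\delta$. Reversing an interval changes its defect by at most $2\delta$. If $h_1$ and $h_2$ are both non-decreasing or both non-increasing on an interval, its defect is at most $\delta$.
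\end{lem}

\begin{proof}
A pair $(s_j,t_j)$ that straddles a cut can be split at the cost $\delta$. Hence $T_\delta$ exceeds the sum of its values on the pieces by an amount in $[0,k\delta]$.

On $I=[x',x'']$, replace the pairs $(s_j,t_j)$ by the complementary pairs $(x',s_1),(t_1,s_2),\dots,(t_k,x'')$. This shows that reversal changes $T_\delta(h;I)$ by $h(x')-h(x'')$, up to an error of at most $\delta$. The linear term cancels in the defect.

Finally, $T_\delta(h;I)=(h(x'')-h(x')-\delta)^+$ for monotone $h$.
\end{proof}

\section{Three directions determine a Brownian contour}

In this section we prove (\ref{intro}). Fix $a_1<a_0<a_2$ and put $\p_i(x,y)=y+a_ix$. Then $\p_0=\theta_1\p_1+\theta_2\p_2$, with $\theta_1,\theta_2$ as above. Any three directions take this form after a linear change of coordinates and a rescaling of the heights.

Fix a finite family $(g_k)$ of distinct affine functions in \emph{general position}, meaning that
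\begin{equation}\label{gp}
g_k\ne\theta_1g_{k_1}+\theta_2g_{k_2}\qquad\mbox{unless }k=k_1=k_2 .
\end{equation}
For a given family, this excludes only finitely many values of $\theta_1$. Let $W$ be a Brownian motion on $[0,1]$ with any positive variance. After rescaling $y$, we may assume that it is standard. Put
$$p_k(x)=(x,\,g_k(x)+W(x)),\qquad h_{ik}=\p_i\circ p_k ,$$
and let $\Phi_k$ be the defect of $h_{0k},h_{1k},h_{2k}$ on $[0,1]$.

\begin{defi}
A closed curve is an \emph{admissible contour} if it is a concatenation of finitely many arcs of the following two kinds. A \emph{Brownian arc} is the restriction of some $p_k$ to a non-degenerate interval, traversed in either sense. A \emph{plain arc} is an arc on which $\p_1$ and $\p_2$ are both non-decreasing or both non-increasing.
\end{defi}

Plain arcs include all segments whose slope lies outside $(-a_2,-a_1)$, vertical ones among them. The arcs may be chosen after $W$ is known.

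\subsection{Cells and wells}

From now on $\delta$ ranges over the negative powers of $2$, and
$$\eta=\tfrac1{50},\qquad w=\delta^{2+\eta},\qquad\lambda=\delta^{2-3\eta},\qquad\kappa=\delta^{3-3\eta}.$$
The letters $c$ and $C$ denote positive constants that do not depend on $\delta$.

A \emph{cell} $U$ is an interval $[jw,(j+1)w]\subseteq[0,1]$ together with an index $k$. We write $m_i(U)$ and $M_i(U)$ for the minimum and the maximum of $h_{ik}$ on it. Two cells form a \emph{close pair} if they have the same index and their distance lies in $[w,\delta^{2-\eta}]$.

Consider an interval $I=[j\delta^2,(j+1)\delta^2]\subseteq[\delta,1-\delta]$, again with an index $k$, and divide it into three equal parts. We call $I$ a \emph{well} if, on $I$, the function $h_{0k}-h_{0k}(j\delta^2)$ is within $\delta/100$ of the piecewise linear function with the values $0,\,3\delta,\,\frac32\delta,\,5\delta$ at the four division points. Let $b_I$ be the minimum of $h_{0k}$ on the last two thirds, and let $d_I$ be its maximum on the first two thirds. Put $\ell_I=d_I-b_I$, so that $1.48\delta\le\ell_I\le1.52\delta$.

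The component born at the bottom of a well stays inside the well until, at level $d_I$, it joins an older one. So if a contour $\gamma$ runs through $p_k(I)$, then $(b_I,d_I)$ is a bar of $\p_0\circ\gamma$. Different wells give different bars, counted with multiplicity.

\begin{lem}\label{typical}
Almost surely, for all small $\delta$ and all $i,k$:
\begin{enumerate}
\item[(a)] the oscillation of $h_{ik}$ is less than $\delta/2$ on every interval of length $3w$, and more than $3\delta$ on every interval of length $\delta^{2-\eta}$;
\item[(b)] every real interval of length $\delta^2$ contains $m_i(U)$ for at most $\delta^{-2\eta}$ cells $U$;
\item[(c)] every real interval of length $\delta^2$ contains $M_i(V)-m_i(U)$ for at most $\delta^{-1-4\eta}$ close pairs $(U,V)$;
\item[(d)] every subinterval of $[0,1]$ of length $\delta^\eta$ contains at least $c\delta^{-2+\eta}$ wells of index $k$;
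\item[(e)] $\int_\delta^{2\delta}\Phi_k(\delta')\,d\delta'\le\delta^{2-\eta}$.
\end{enumerate}
\end{lem}

The proof is in Appendix A. We now describe how a competitor could imitate a well with cornerpoints coming from elsewhere. Given $I$, call a cell \emph{near} if its interval is within distance $2\delta$ of $I$, whatever its index, and \emph{far} otherwise.

\begin{defi}
A well $I$ is \emph{ambiguous} if there are close pairs $(U_i,V_i)$ and cells $U_i'$, $i=1,2$, such that
\begin{align}
|M_i(V_i)-m_i(U_i)-\ell_I|&\le2\lambda\qquad(i=1,2),\label{A1}\\
|m_i(U_i')-m_i(U_i)|&\le2\delta^2\qquad(i=1,2),\label{A2}\\
|b_I-\theta_1m_1(U_1')-\theta_2m_2(U_2')|&\le2\kappa,\label{A3}
\end{align}
with at least one of $U_1,U_2$ far and at least one of $U_1',U_2'$ far.
\end{defi}

Two precisions appear here. The cells $U_i$ carry information on lengths and match coarsely. The cells $U_i'$ carry no such information and match finely. The following count needs both.

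\begin{lem}\label{ambiguous}
Almost surely, for all small $\delta$, at most $\delta^{-2+2\eta}$ wells are ambiguous.
\end{lem}

\begin{proof}
Fix $I$ and its index. Let $\psi$ be equal to $1$ on $I$, equal to $0$ at distance at least $\delta$ from $I$, and linear in between. Write
$$W=W'+\xi\psi,\qquad\xi=\frac\delta2\int\psi'\,dW .$$
Then $\xi$ is Gaussian with variance $\delta/2$, and independent of $W'$. We fix $W'$ and let $\xi$ vary.

Neither $\ell_I$ nor the property of being a well depends on $\xi$, while $b_I$ increases with slope $1$. Each $m_i(U)$ is a non-decreasing $1$-Lipschitz function of $\xi$. If $U$ is far, then $m_i(U)$ is constant, and so is $M_i(V)$ for every close pair $(U,V)$. Consequently, if at least one of two cells $U,\widetilde U$ is far, then
\begin{equation}\label{slope}
\xi\mapsto b_I-\theta_1m_1(U)-\theta_2m_2(\widetilde U)\quad\mbox{increases with slope at least }\min\{\theta_1,\theta_2\}.
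\end{equation}

Let $\Xi$ be the set of $\xi$ for which $I$ is an ambiguous well and (b) and (c) of Lemma \ref{typical} hold. Suppose that $\Xi\ne\emptyset$. By (c), at most $C\delta^{-1-7\eta}$ far cells $U_i$ satisfy (\ref{A1}) for some $V_i$, and these cells do not depend on $\xi$. There are at most $C\delta^{-1-\eta}$ near cells. This leaves at most $C\delta^{-2-14\eta}$ choices for $(U_1,U_2)$.

Fix one of them. By (\ref{A2}) and (\ref{A3}),
$$|b_I-\theta_1m_1(U_1)-\theta_2m_2(U_2)|\le4\delta^2 .$$
By (\ref{slope}), this confines $\xi$ to an interval of length $C\delta^2$. On that interval every $m_i(U)$ varies by at most $C\delta^2$. If the interval meets $\Xi$, apply (b) at a common point. It shows that at most $C\delta^{-2\eta}$ cells $U_i'$ can satisfy (\ref{A2}) anywhere on the interval. Finally, for each choice of $(U_1',U_2')$, conditions (\ref{A3}) and (\ref{slope}) confine $\xi$ to an interval of length $C\kappa$. Therefore
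$$|\Xi|\le C\delta^{-2-14\eta}\,\delta^{-4\eta}\,\kappa=C\delta^{1-21\eta}.$$

The density of $\xi$ is at most $\delta^{-1/2}$, and there are at most $C\delta^{-2}$ candidates $I$. By Markov's inequality, the probability that (b) and (c) hold while more than $\delta^{-2+2\eta}$ wells are ambiguous is at most $C\delta^{1/2-23\eta}=C\delta^{1/25}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{The main theorem}

Fix a path $W$ for which Lemmas \ref{typical} and \ref{ambiguous} hold. We also assume L\'evy's bound $2\sqrt{r\log(1/r)}$ for the oscillation of $W$ on intervals of small length $r$. The rest of the argument is deterministic. Constants may now depend on $W$ and on the admissible contour $\gamma$, but never on the competitor.

Call a bar of $\p_i\circ\gamma$ \emph{regular} if it equals $(m_i(U),M_i(V))$ for some close pair $(U,V)$.

\begin{lem}\label{regular}
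For small $\delta$, the function $\p_i\circ\gamma$ has at most $C\delta^{-2-\eta}$ bars longer than $\delta/2$. All but $C\delta^{-2\eta}$ of its bars with length in $(\delta/2,3\delta)$ are regular.
\end{lem}

\begin{proof}
Take the points of Lemma \ref{alt} for the threshold $\delta/2$. The values at consecutive points differ by at least $\delta/2$, since otherwise deleting the two points would contradict Corollary \ref{var}. So a plain arc contains at most two of the points. On a Brownian arc, consecutive points are more than $3w$ apart, by Lemma \ref{typical}(a). This proves the first claim. It also shows that at most $C\delta^{-2\eta}$ bars have $s_\beta$ on a plain arc or within $2\delta^{2-\eta}$ of an end of a Brownian arc.

Let $\beta=(b,d)$ be any other bar with length in $(\delta/2,3\delta)$. By Lemmas \ref{alt}(ii) and \ref{typical}(a), the point $t_\beta$ lies on the same Brownian arc as $s_\beta$, at a distance between $3w$ and $\delta^{2-\eta}$. So cells $U\ni s_\beta$ and $V\ni t_\beta$ form a close pair. The oscillation on each of them is less than $|\beta|$, and Lemma \ref{alt}(iii) gives $m_i(U)=b$ and $M_i(V)=d$.
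\end{proof}

\begin{thm}\label{main}
Almost surely, for every admissible contour $\gamma$ there is $\eps_0>0$ with the following property. Let $0\le\eps\le\eps_0$, and let $\gamma'$ be any closed curve such that $D(\p_i\circ\gamma')$ and $D(\p_i\circ\gamma)$ are $\eps$-matched for $i=0,1,2$. Then every point of every Brownian arc of $\gamma$ is within distance $\eps^{1/400}$ of the image of $\gamma'$.
\end{thm}

\begin{proof}
It suffices to treat $\eps>0$. Choose $\delta$ with $\delta^3/8<\eps\le\delta^3$.

\emph{Step 1: the competitor has a small defect.} Let $\Phi$ and $\Phi'$ be the defects of the three heights on $\gamma$ and on $\gamma'$, and let $\delta'\in[\delta,2\delta]$. Apply Lemma \ref{cut} to $\gamma$ and to each $p_k$. Since defects are non-negative, we obtain
$$\Phi(\delta')\le C\sum_k\Phi_k(\delta')+C\delta .$$
By Lemma \ref{regular}, $|\Phi'(\delta')-\Phi(\delta')|\le C\eps\delta^{-2-\eta}\le C\delta^{1-\eta}$. Hence Lemma \ref{typical}(e) gives
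\begin{equation}\label{small}
\int_\delta^{2\delta}\Phi'(\delta')\,d\delta'\le C\delta^{2-\eta}.
\end{equation}

\emph{Step 2: most of its minima are aligned.} Assign points $s_\beta$ to the bars of $\p_0\circ\gamma'$ longer than $\delta$. We apply Proposition \ref{rigid} to $\gamma'$ at two precisions. Each time, $S$ consists of the abscissas of those bars of $\p_i\circ\gamma'$, in the relevant range of lengths, that are matched with regular bars of $\p_i\circ\gamma$.

First divide $[\delta,2\delta]$ into equal intervals of length between $\lambda/4$ and $\lambda/2$. Inside each of them choose a point $\delta_j$ where $\Phi'$ is at most its mean on that interval. Consecutive points differ by at most $\lambda$, and $\sum_j\Phi'(\delta_j)\le C\delta^{2\eta}$ by (\ref{small}). Apply the proposition to each window $(\delta_j,\delta_{j+1}]$ with $\rho=\delta^2$. Any length belongs to a bounded number of the enlarged windows, so the terms $e$ add up to at most $C\delta^{-2\eta}$. In total there are at most $C\delta^{-2+2\eta}$ exceptional bars.

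Next choose $\delta^-\in[\delta,1.2\delta]$ and $\delta^+\in[1.8\delta,2\delta]$ with $\Phi'(\delta^\pm)\le C\delta^{1-\eta}$. Apply the proposition to $(\delta^-,\delta^+]$ with $\rho=\kappa$. Again there are at most $C\delta^{-2+2\eta}$ exceptions.

Thus all but $C\delta^{-2+2\eta}$ bars $\beta$ of $\p_0\circ\gamma'$ with length in $[1.4\delta,1.6\delta]$ are \emph{good}, in the following sense. For $z=\gamma'(s_\beta)$ and $i=1,2$, there are a close pair $(U_i,V_i)$ and a cell $U_i'$ with
\begin{equation}\label{good}
\begin{gathered}
\big|M_i(V_i)-m_i(U_i)-|\beta|\big|\le\lambda+\delta^2+2\eps,\\
|\p_i(z)-m_i(U_i)|\le\delta^2+\eps,\qquad|\p_i(z)-m_i(U_i')|\le\kappa+\eps .
\end{gathered}
\end{equation}

\emph{Step 3: locating the competitor.} Let $p_k(x_*)$ lie on a Brownian arc of $\gamma$. In the parameter interval of this arc, choose an interval $J$ of length $\delta^\eta$ within distance $C\delta^\eta$ of $x_*$. We may take $J$ at distance at least $\delta^\eta$ from the zeros of the non-zero affine functions $g_k-\theta_1g_{k_1}-\theta_2g_{k_2}$.

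The interval $J$ contains at least $c\delta^{-2+\eta}$ wells of index $k$, and their bars are matched with distinct bars of $\p_0\circ\gamma'$. By Lemma \ref{ambiguous} and Step 2, one of these wells, say $I$, is not ambiguous and is matched with a good bar $\beta$.

We have $|\p_0(z)-b_I|\le\eps$ and $\big||\beta|-\ell_I\big|\le2\eps$. Together with (\ref{good}) and $\p_0=\theta_1\p_1+\theta_2\p_2$, this yields (\ref{A1})--(\ref{A3}). Since $I$ is not ambiguous, either $U_1,U_2$ are both near or $U_1',U_2'$ are both near. Let $k_1,k_2$ be the indices of these two near cells, put $k_0=k$, and take $x_0\in I$. L\'evy's bound gives
$$|\p_i(z)-h_{ik_i}(x_0)|\le\delta^{1/3}\qquad(i=0,1,2).$$
Taking the linear combination that cancels $z$, we find
$$|(g_k-\theta_1g_{k_1}-\theta_2g_{k_2})(x_0)|\le2\delta^{1/3}.$$
A non-zero function of this form has absolute value at least $c\delta^\eta$ on $J$. So $k_1=k_2=k$ by (\ref{gp}), and therefore $|z-p_k(x_0)|\le C\delta^{1/3}$. Using L\'evy's bound once more,
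$$|z-p_k(x_*)|\le\delta^{2\eta/5}\le C\eps^{1/375}\le\eps^{1/400}$$
for small $\eps$.
\end{proof}

\subsection{Consequences and examples}

Extend $W$ continuously to $\R$, and let $\Sigma(x,y)=(x,y+W(x))$. This shear is a homeomorphism of the plane. By a polygon we mean a Jordan domain with polygonal boundary.

\begin{cor}\label{polygon}
Almost surely, the following holds for every polygon $P\subseteq[0,1]\times\R$ whose edges lie on the graphs of the $g_k$. If a Jordan domain $Y$ has the same size functions as $\Sigma(P)$ for $\pm\p_0,\pm\p_1,\pm\p_2$, then $Y=\Sigma(P)$.
\end{cor}

\begin{proof}
Lemma \ref{domain} and Theorem \ref{main} give $\partial\Sigma(P)\subseteq\partial Y$. No Jordan curve is a proper subset of another.
\end{proof}

This covers occlusions. If an object $A$ and an occluder $B$ are such polygons, we may take $P=A\cup B$ when the occluder is visible, and $P=\overline{A\setminus B}$ when it is not, provided that $P$ is a Jordan domain. Cutting $\Sigma(P)$ along a vertical line, when it leaves a Jordan domain bounded by finitely many arcs, adds only plain arcs. Theorem \ref{main} then recovers the part of the contour that remains visible.

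The shear can also be moved from the shape to the measuring functions.

\begin{cor}\label{rational}
There are three H\"older continuous functions $\psi_0,\psi_1,\psi_2$ on the plane with the following property. Every polygon in $[0,1]^2$ with rational vertices is determined, among all Jordan domains, by the size functions of $\pm\psi_0,\pm\psi_1,\pm\psi_2$.
\end{cor}

\begin{proof}
If $(X_1,X_2)$ are the standard coordinates, put $x=(X_1+\sqrt2X_2)/3$ and $y=X_2$. Every line through two rational points is the graph of an affine function of $x$ with coefficients in $\mathbb Q(\sqrt2)$. Take $(a_1,a_0,a_2)=(0,1,\pi)$. Then $\theta_2=1/\pi\notin\mathbb Q(\sqrt2)$, so (\ref{gp}) holds for any finite family of such lines.

There are countably many rational polygons. So for almost every $W$, extended by constants, Corollary \ref{polygon} applies to all of them. Put $\psi_i=\p_i\circ\Sigma$, and note that $(Y,\pm\psi_i)$ and $(\Sigma(Y),\pm\p_i)$ have the same size function.
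\end{proof}

\begin{cor}\label{signal}
Almost surely, $W$ is the only continuous function $f:[0,1]\to\R$ such that $f(x)+a_ix$ and $W(x)+a_ix$ have the same size function for $i=0,1,2$.
\end{cor}

\begin{proof}
Close up the graphs of $f$ and of $W$ by two vertical segments reaching a common level above both graphs, followed by the same steep roof. The added arcs are plain, and each $\p_i$ increases along them towards the apex. So the two closed curves have the same three diagrams. By Theorem \ref{main} with the single function $g_k=0$, the graph of $W$ over $(0,1)$ is contained in the graph of $f$.
\end{proof}

Since these are almost sure statements, $W$ may be replaced by any process whose law is absolutely continuous with respect to that of a Brownian motion.

\begin{rem}\label{sharp}
Two directions do not suffice in Theorem \ref{main}, and roughness cannot be dropped.
\end{rem}

Indeed, use two heights as coordinates and write $\gamma=(h_1,h_2)$. Let $\gamma'$ run first through $(h_1(s),h_2(0))$ and then through $(h_1(0),h_2(s))$, for $0\le s\le1$. Each coordinate of $\gamma'$ is the corresponding coordinate of $\gamma$ with a pause inserted. So the two diagrams are unchanged, yet $\gamma'$ lies on two lines.

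For the second claim, take any finite set of heights and any contour containing a regular $C^1$ arc that is not straight. On some subarc all the heights have non-zero derivative. A $C^1$-small bump there changes each height only by a reparametrization.

The roughness need not be Brownian, or vertical. Let $\mathcal J$ be the space of injective closed curves with the uniform topology. It is a $G_\delta$ subset of a Banach space, hence a Baire space. The next result is in the spirit of the theorem of Vol\v{c}i\v{c} and Zamfirescu on X-rays of typical convex bodies \cite{VZ}.

\begin{prop}\label{baire}
For a residual set of $\gamma\in\mathcal J$, every closed curve $\gamma'$ with $D(\p_i\circ\gamma')=D(\p_i\circ\gamma)$ for $i=0,1,2$ passes through every point of $\gamma$. In particular, three directions determine the domain bounded by $\gamma$ among all Jordan domains.
\end{prop}

\begin{proof}
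Fix $s\in\T$ and $r>0$. It suffices to find a dense open set of curves $\gamma$ for which every such $\gamma'$ passes within $r$ of $\gamma(s)$.

Polygons are dense in $\mathcal J$, as one sees from the approximation in Lemma \ref{domain}. Take a polygon $\gamma_0$ with $K$ edges, and a point $q$ close to $\gamma_0(s)$ in the interior of a non-vertical edge. For small $\delta$, attach $M$ thin upward teeth of height $5\delta$, all based very close to $q$. Put $u=\p_0(q)+2\delta$. Every $\gamma$ close enough to the resulting polygon satisfies
$$N_{\p_0\circ\gamma}(u,u+\delta)\ge M-1,\qquad
N_{\p_i\circ\gamma}(t,t+\delta/4)\le K\quad\mbox{if }|t-\p_i(q)|>10\delta .$$
The same then holds for $\gamma'$.

So $\gamma'$ has at least $M-1$ disjoint arcs on which $\p_0$ rises from $u$ to $u+\delta$ while staying in $[u,u+\delta]$. On each of them one of $\p_1,\p_2$ rises by at least $\delta$, and therefore crosses a band $[t,t+\delta/3]$ with $t\in\frac\delta3\mathbb Z$. Only $C/\delta$ bands meet the ranges of these two heights. A band with $|t-\p_i(q)|>10\delta$ is crossed by at most $2K$ of the arcs. Choosing $M>2CK/\delta+1$, we find an arc that crosses a band with $|t-\p_i(q)|\le10\delta$. At that moment two independent heights of $\gamma'$ are within $11\delta$ of those of $q$. For small $\delta$, this point is within $r$ of $\gamma(s)$.
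\end{proof}

\section{Partial matching of cornerpoints in any dimension}

We now turn from uniqueness to reconstruction. The scene is $X=A\cup B\subseteq\R^n$, $n\ge2$, where the occluder $B$ is unknown and may be smooth or fractal. We are given diagrams that are only $\eps$-matched with those of $X$. By Theorem \ref{basic}, this happens when $X$ is deformed by any homeomorphism that moves points by at most $\eps$.

The method is to look for nearly concurrent hyperplanes. Exact concurrency is used in \cite{Belton,FCP} to find the vertices of piecewise linear objects. Here it must be made stable in the presence of infinitely many cornerpoints.

\begin{defi}
A compact set is \emph{moderate} if, for some $C$ and $q$ and all $\delta\in(0,1)$, it is a union of at most $C\delta^{-q}$ connected compact sets of diameter at most $\delta$.
\end{defi}

Moderate sets are locally connected. They include convex bodies, polyhedra and smooth domains, and they are closed under finite unions and H\"older images.

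\begin{defi}
A point $p\in A$ is an \emph{$(r,\alpha)$-thorn} with unit axis $u$ if every $x\in A$ with $|x-p|\le r$ satisfies $|x-p-tu|\le\alpha t$, where $t=(x-p)\cdot u$. The set $A$ is \emph{thorny} if there is $K\ge1$ such that, for all small $\rho$, every point of $\partial A$ is within $\rho$ of a $(\rho^K,\rho^{n+1})$-thorn.
\end{defi}

Standard models of rough surfaces have both properties, as we prove in Appendix B.

\begin{prop}\label{gauss}
Let $M$ be the boundary of a smooth compact domain, with inner unit normal $\nu$ and with $0\notin M$. Let $Z$ be a fractional Brownian field on $\R^n$, with any Hurst index $H\in(0,1)$ and any positive variance. On the event that $\max_M|Z|$ is less than the reach of $M$, the solid bounded by $\{q+Z(q)\nu(q):q\in M\}$ is almost surely moderate and thorny.
\end{prop}

Let $v_0,\dots,v_n$ be unit vectors, and let $D_i^\pm$ be diagrams. For $c>0$, define $R$ to be the set of points $z$ with the following property: for every $i$ there are a sign and a point $(b,d)\in D_i^\pm$ such that
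$$d-b>\eps^c\qquad\mbox{and}\qquad|\pm v_i\cdot z-b|\le\eps .$$

\begin{thm}\label{recon}
Let $A$ be moderate and thorny, let $B$ be moderate, and let $X=A\cup B$. There are $c,c'>0$ such that the following holds for almost every $(v_0,\dots,v_n)$ and all sufficiently small $\eps>0$. If each $D_i^\pm$ is $\eps$-matched with the diagram of the height $x\mapsto\pm v_i\cdot x$ on $X$, then:
\begin{enumerate}
\item[(i)] every point of $R$ is within $\eps^{c'}$ of $\partial X$;
\item[(ii)] every point of $\partial A$ at distance more than $\eps^{c'}$ from $B$ is within $\eps^{c'}$ of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
For each dyadic $\delta$, fix a cover of $X$ by at most $C\delta^{-q}$ connected compact subsets of diameter at most $\delta$. Put $L=(n+1)q+3$ and $c=1/L$. Given $\eps$, choose $\delta$ with $4\delta\le\eps^c<8\delta$.

Let $(b,d)$ be a cornerpoint of a unit height on $X$, with $d-b>\delta$. By Theorem \ref{basic}, some component of $X_{b+\delta}$ has minimum $b$. This minimum is attained at a point of $\partial X$. A member $U$ of the cover containing that point lies inside the component. Hence $b$ is the minimum of the height on a member of the cover that meets $\partial X$.

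(i) Fix independent vectors $v_1,\dots,v_n$. Consider the points $z^*$ such that each $v_i\cdot z^*$, $1\le i\le n$, is the minimum or the maximum of $v_i\cdot x$ on some member of the cover. There are at most $C\delta^{-nq}$ of them. Let $U$ be a member with $\dist(z^*,U)\ge2\delta$, and let $u$ be the unit vector pointing from $z^*$ to a point of $U$. Then $u\cdot(x-z^*)\ge\delta$ on $U$. So the two functions
$$v\mapsto\min_{x\in U}v\cdot(x-z^*),\qquad v\mapsto\max_{x\in U}v\cdot(x-z^*)$$
increase at rate at least $\delta$ along the lines parallel to $u$. They are also positively homogeneous. Therefore the unit vectors at which one of them has absolute value at most $\delta^{L-1}$ form a set of measure at most $C\delta^{L-2}$. The sum over all such pairs $(z^*,U)$ is at most $C\delta$. By the Borel--Cantelli lemma, almost every $v_0$ avoids all these sets for all small $\delta$.

Now let $z\in R$. By the preceding paragraph on cornerpoints, $z$ is within $C\eps$ of some $z^*$. Moreover, $v_0\cdot z^*$ is within $C\eps\le\delta^{L-1}$ of the minimum or the maximum of $v_0\cdot x$ on a member $U$ that meets $\partial X$. Hence $\dist(z^*,U)<2\delta$, and $\dist(z,\partial X)\le4\delta\le\eps^c$.

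(ii) For each small dyadic $\rho$ put $r=\rho^K$ and $\alpha=\rho^{n+1}$. Select at most $C\rho^{-n}$ $(r,\alpha)$-thorns so that every point of $\partial A$ is within $2\rho$ of one of them. The unit vectors $v$ with $|v\cdot u|<2\alpha$ for the axis $u$ of some selected thorn have measure at most $C\rho$. So for almost all directions and all small $\rho$, we have $|v_i\cdot u|\ge2\alpha$ for every $i$ and every selected thorn.

Take the least dyadic $\rho$ with $\alpha r>4\eps^c$. A point of $\partial A$ at distance more than $3\rho$ from $B$ is within $2\rho$ of a selected thorn $p$ with $\dist(p,B)>r$. Choose the sign of $v=\pm v_i$ so that $v\cdot u>0$. For $x\in X$ with $|x-p|\le r$ we get
$$v\cdot(x-p)\ge2\alpha t-\alpha t\ge\alpha|x-p|/2 .$$
Thus $v\cdot p$ is the abscissa of a cornerpoint with $d-b\ge\alpha r/2>2\eps^c$. This holds for every $i$, so $p\in R$. Any $c'<c/(K+n+1)$ now satisfies both claims.
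\end{proof}

\section{Discussion}

Cornerpoints near the diagonal are usually discarded as noise. The results above show that they can be what makes a finite family of size functions complete. A smooth contour needs infinitely many directions. After an arbitrarily small rough perturbation, three are enough to exclude every other Jordan domain, and the evidence is spread along the whole contour, so that hiding one part does not destroy the evidence for the rest.

The two main theorems have different scopes. Theorem \ref{main} allows every competitor. However, it requires the Brownian displacement to have a fixed direction, and the occluded contour to consist of finitely many Brownian or plain arcs. Theorem \ref{recon} allows normal displacements, every dimension and every moderate occluder. It reconstructs the scene, but does not exclude wild competitors with the same diagrams. In both theorems the threshold for $\eps$ depends on the shape, and the exponents have not been optimized.

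The convexity of $T_\delta$ is a one-dimensional phenomenon, and we do not know whether Theorem \ref{main} has an analogue for surfaces. We also do not know whether two size functions suffice in Corollary \ref{signal}, where the competitors must be graphs.

\appendix

\section{Appendix}

\textbf{Estimates for Brownian motion.} We prove Lemma \ref{typical}. Each $h=h_{ik}$ is a Brownian motion with constant drift. In each case we bound the probability of failure by a quantity that is summable over dyadic $\delta$, and apply the Borel--Cantelli lemma. We may assume that $|h|\le1/\delta$. In (b) and (c) it then suffices to test $C\delta^{-3}$ fixed intervals $Q$ of length $2\delta^2$.

\emph{Proof of (a) and (d).} The upper bound in (a) follows from L\'evy's modulus of continuity. By scaling, an interval of the grid of mesh $\delta^2$ has increment greater than $3\delta$ with probability at least $c$. If it lies in $[\delta,1-\delta]$, it is also a well with probability at least $c$. For fixed $i$ and $k$, these events are independent for different intervals. Chernoff's bound, and a union bound over $C\delta^{-2}$ positions, give the lower bound in (a) and claim (d).

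\emph{Proof of (b).} Consider the cells of one index and one parity, listed from left to right as $U_0,U_1,\dots$. For $j<l$, the increment of $h$ across the gap between $U_j$ and $U_l$ is Gaussian with variance at least $(l-j)w$. It is independent of the increments before and after the gap. Hence, conditionally on the path up to the end of $U_j$,
$$\Prob\big(m_i(U_l)\in Q\big)\le\frac{2\delta^2}{\sqrt{(l-j)w}}.$$
The sum over $l>j$ is at most $4\delta^2/w=4\delta^{-\eta}$. If $N$ counts the $l\ge1$ with $m_i(U_l)\in Q$, it follows that $\E\binom Nq\le(4\delta^{-\eta})^q$ for every integer $q\ge1$. So $\Prob(N>c\delta^{-2\eta})\le C\delta^{q\eta}$, with $C$ depending on $c$ and $q$. Take $q>4/\eta$ and sum over $Q$.

\emph{Proof of (c).} The gap in a close pair has length at least $w$. So $M_i(V)-m_i(U)$ lies in $Q$ with probability at most $2\delta^2/\sqrt w=2\delta^{1-\eta/2}$. Sort the close pairs by their index, by the offset of $V$ from $U$, and by the position of $U$ modulo $\lceil\delta^{-2\eta}\rceil+3$. This gives at most $C\delta^{-4\eta}$ classes, each with at most $C\delta^{-2+\eta}$ pairs. Within a class the pairs span disjoint intervals, so the events are independent. By Chernoff's bound, each class contributes at most $C\delta^{-1+\eta/2}$, except with probability at most $\exp(-\delta^{-1/2})$. The total is at most $C\delta^{-1-7\eta/2}\le\delta^{-1-4\eta}$.

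\emph{Proof of (e).} We use the known connection between truncated variation and reflected Brownian motion (cf.\ \cite{Lo,Mi}). Let $h$ have drift $\mu$, and let
$$Y=h-h(0)+L^--L^+$$
be its two-sided Skorokhod reflection in $[0,\delta]$ \cite{Ha}. Here $L^-$ and $L^+$ are continuous and non-decreasing, start at $0$, and increase only when $Y=0$ and when $Y=\delta$, respectively.

For $s\le t$ we have $h(t)-h(s)-\delta\le L^+(t)-L^+(s)$. Equality holds if $Y(s)=0$, $Y(t)=\delta$ and $Y>0$ on $(s,t]$. Finitely many disjoint intervals of this kind carry all the increase of $L^+$. Hence $T_\delta(h;[0,1])=L^+(1)$.

Choose $f$ with $f'(y)=(1-e^{-2\mu y})/(1-e^{-2\mu\delta})$, interpreted as $y/\delta$ if $\mu=0$. Then $f'(0)=0$, $f'(\delta)=1$, $0\le f'\le1$ on $[0,\delta]$, and $\frac12f''+\mu f'$ is constant. It\^o's formula for $f(Y)$ gives
$$\E\,T_\delta(h;[0,1])=\frac{\mu}{1-e^{-2\mu\delta}}+O(\delta)=\frac1{2\delta}+\frac\mu2+O(\delta).$$
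The main term is affine in $\mu$, so it cancels in the defect, and $\E\,\Phi_k(\delta)=O(\delta)$. This computation holds for all small real $\delta$. Since $\Phi_k\ge0$, Markov's inequality shows that (e) fails with probability at most $C\delta^\eta$. \qed

\section{Appendix}

\textbf{Thorns of fractional Brownian solids.} We prove Proposition \ref{gauss}. Call the solid $A$. Almost surely $Z$ is H\"older continuous on $M$ with exponent $H/2$. Pushing along the normals in a collar exhibits $A$ as a H\"older image of the smooth domain. So $A$ is moderate.

The Cameron--Martin space of $Z$ contains every smooth compactly supported $\psi$ with $\psi(0)=0$. Its squared norm is a constant multiple of $\int|\hat\psi(\zeta)|^2|\zeta|^{2H+n}d\zeta$. Consequently, for a ball $G$ of small radius $s/10$ centered on $M$, there is a function $0\le\psi_G\le1$ of norm at most $Cs^{-H}$ that equals $1$ on $G$ and vanishes outside the doubled ball $2G$.

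Fix $q_*\in M$ and $\Lambda\ge1$, and put $f(q)=Z(q)+\Lambda|q-q_*|$ on $M$. Let $s_0$ be small, with $\Lambda s_0^{1-H}\le1$. We claim that, except with probability at most $C\Lambda s_0^{(1-H)/2}$, every minimizer $q_0$ of $f$ satisfies
\begin{equation}\label{cusp}
f(q)-f(q_0)\ge2\Lambda|q-q_0|\qquad\mbox{for all }q\in M\mbox{ with }|q-q_0|\le s_0 .
\end{equation}

For $s=2^{-j}s_0$, cover $M$ by at most $Cs^{1-n}$ balls $G$ as above, whose doubles have bounded overlap. Let $\mathcal A_G$ be the set of continuous functions on $M$ all of whose minimizers lie in $2G$, and put $P_G=\Prob(f\in\mathcal A_G)$. Then $\sum_GP_G\le C$.

Suppose that (\ref{cusp}) fails for some $q\in G$ with $s/2<|q-q_0|\le s$. Then $q_0\notin2G$, so $f\notin\mathcal A_G$. On the other hand, $f-2\Lambda s\psi_G\in\mathcal A_G$, because its value at $q$ is below $\min f$. Since $f\in\mathcal A_G$ always implies $f-2\Lambda s\psi_G\in\mathcal A_G$, this failure has probability at most
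$$\Prob(f-2\Lambda s\psi_G\in\mathcal A_G)-P_G=\E\big[\mathbf 1_{\{f\in\mathcal A_G\}}(\Theta-1)\big].$$
Here $\Theta$ is the Cameron--Martin density of a shift of norm at most $C\Lambda s^{1-H}$. For every fixed $k>1$, H\"older's inequality bounds the right side by $C\Lambda s^{1-H}P_G^{1-1/k}$. A second application of H\"older's inequality bounds the sum over $G$ by $C\Lambda s^{1-H-(n-1)/k}$. Choose $k$ with $(n-1)/k\le(1-H)/2$ and sum over $s$. This proves the claim.

Now let $\rho$ be dyadic, and put $\Lambda=\rho^{-(n+2)/H}$ and $s_0=\rho^K$. Let $q_*$ range over a $1/\Lambda$-net of $M$ with at most $C\Lambda^{n-1}$ points. For large $K$, the total probability of failure is at most $\rho$. So almost surely (\ref{cusp}) holds at every point of the net, for all small $\rho$.

Each minimizer $q_0$ is within $C/\Lambda$ of its $q_*$. By H\"older continuity, every point of $\partial A$ is therefore within $\rho$ of one of the points $p=q_0+Z(q_0)\nu(q_0)$. Moreover, (\ref{cusp}) gives $Z(q)-Z(q_0)\ge\Lambda|q-q_0|$ whenever $|q-q_0|\le s_0$.

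A point $x\in A$ within $cs_0$ of $p$ can be written as $x=q+t\nu(q)$, with $|q-q_0|\le s_0$ and $t\ge Z(q)$. Hence
$$x-p=(t-Z(q_0))\,\nu(q_0)+O(|q-q_0|),\qquad|q-q_0|\le\frac{t-Z(q_0)}{\Lambda}.$$
Thus $p$ is a $(cs_0,C/\Lambda)$-thorn with axis $\nu(q_0)$. Since $C/\Lambda\le\rho^{n+1}$ for small $\rho$, the solid is thorny with exponent $K+1$. \qed

\end{document}
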